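\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\tens}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\extd}{\mathrm{d}}
\newcommand{\del}{\partial}

\begin{document}

\title{The Semiquantisation Functor and Poisson--Riemannian Geometry to All Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Starting from a Poisson structure and a compatible connection, Beggs and Majid quantised bundles with connection, the exterior algebra and the Levi-Civita connection to first order in a parameter $\lambda$. We determine exactly when their monoidal functor and their exterior algebra extend associatively to all orders: in both cases the obstructions at order $\lambda^2$ are the only ones. For the exterior algebra this holds on an arbitrary Poisson manifold, so that Hawkins' necessary conditions of zero curvature and zero metacurvature are sufficient. The quantum metric and the `best possible' quantum Levi-Civita connection then also extend to all orders, and on surfaces the latter is exactly metric compatible. In general, however, exact metric compatibility has further obstructions. We give a six-dimensional pseudo-Riemannian model which satisfies all of these conditions and the Beggs--Majid condition, but none of whose quantisations has a quantum Levi-Civita connection.
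\end{abstract}
\maketitle

\section{Introduction}

By Kontsevich's theorem \cite{K}, the functions on a Poisson manifold $(M,\omega)$ can be deformed to an associative algebra to all orders in a formal parameter $\lambda$. To do geometry on this algebra one also needs differential forms, bundles, connections and a metric. At first order, the commutator of a function with a 1-form is controlled by a connection $\nabla$, or more generally a preconnection defined only along the Hamiltonian vector fields $X_a=\{a,\ \}$. It is subject to the Poisson-compatibility condition \cite{Haw1,BM06}
\begin{equation}\label{compat}
\extd\{a,b\}=\nabla_{X_a}\extd b-\nabla_{X_b}\extd a .
\end{equation}
Beggs and Majid \cite{BM} showed that a connection obeying (\ref{compat}) quantises much more, provided that one sets $\lambda^2=0$. It gives a monoidal functor $Q$ from bundles with connection to bimodules with bimodule connection \cite[Thm.~3.5]{BM} and a differential graded algebra (DGA) of forms \cite[Thm.~4.6]{BM}. For a metric with $\nabla g=0$ it gives a quantum metric and a unique torsion free connection for which the symmetric part of the derivative of the metric vanishes \cite[Thm.~5.7]{BM}. They left the higher orders for further work.

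Beyond first order, the general results known to us are necessary conditions and second order constructions. Associativity at order $\lambda^2$ forces $\nabla$ to be flat along Hamiltonian vector fields \cite{Haw1,BM06}, and for forms of all degrees it also forces Hawkins' metacurvature to vanish \cite{Haw2}. Products of forms were constructed to order $\lambda^2$ on symplectic manifolds in \cite{Tag,MZ}, and the lack of a classification of higher obstructions is pointed out in \cite[\S2.2]{BST}. The graded formality theorem of Cattaneo and Felder \cite{CF} produces a \emph{curved} DGA, whose curvature can be removed by their argument if $H^2(M)=0$. Other all-order constructions use special structure, such as a Drinfeld twist \cite{AS}, commuting Killing fields \cite{Haw2} or a particular algebra \cite{BMgrav,book}.

We show that for the functor and the exterior algebra nothing goes wrong after order $\lambda^2$. Let $(E,\nabla_E)$ be a bundle with connection and let $R_E$ be its curvature. The relevant conditions are
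\begin{align}
\omega^{ik}\,\omega^{jl}\,(R_E)_{kl}&=0,\label{flat}\\
\omega^{lm}\,\big(\omega^{ij}(R_E)_{jk}\big)_{;m}&=0,\label{par}
\end{align}
where the semicolon refers to $\nabla$ and $\nabla_E$. Theorem~\ref{functor} says that the 1-forms quantise to all orders if and only if $\nabla$ itself obeys (\ref{flat}). In that case $Q$ extends to all orders, as a monoidal functor, on the objects obeying (\ref{flat})--(\ref{par}), and no other object can be quantised even modulo $\lambda^3$. In Section~4 we prove that the whole exterior algebra quantises if and only if, in addition, the metacurvature vanishes. Theorem~\ref{predga} proves this also for preconnections, and hence for Poisson structures of varying rank, with no assumption on the topology of $M$.

In Section~5 we extend the quantum metric and the `best possible' quantum Levi-Civita connection to all orders, with no further hypothesis. One would then like to know whether the first order condition \cite[(1.3)]{BM} for \emph{full} metric compatibility suffices at all orders. Section~6 shows that on a surface there is no obstruction at any order, but that in general the answer is no. The counterexample, Theorem~\ref{counter}, allows an arbitrary choice of the higher order terms in the algebra, the calculus and the metric.

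Several ingredients are borrowed. The affine structure on the symplectic leaves, and the description of zero metacurvature by quadratic brackets, come from Chu and Ho \cite{CH}, Hawkins \cite{Haw2}, and Boucetta and Saassai \cite{BS}. Calculi with a central basis dual to inner derivations, and the quadratic relations they impose, are due to Dimakis and Madore \cite{DM}. Section~4 uses Drinfeld's Koszul deformation argument (see \cite{PP}) and the globalisation method of Cattaneo, Felder and Tomassini \cite{CFT}.

We consider only associative quantisations and do not discuss $*$-structures. As in \cite{BM}, the functor and the Riemannian results are for an actual connection $\nabla$. Our counterexample has signature $(4,2)$, and we do not know whether there is a positive definite one.

\section{Preliminaries}

\subsection{Classical data and their quantisations}

Throughout, $M$ is a connected manifold and functions are complex valued, while the bivector $\omega$, the connection $\nabla$ and any metric are real. We write $\{a,b\}=\omega^{ij}a_{,i}b_{,j}$ and $\xi^\sharp=\omega^{ij}\xi_i\del_j$, so that $X_a=(\extd a)^\sharp$. We always assume (\ref{compat}). A section is called \emph{parallel} if its covariant derivative along every $\xi^\sharp$ is zero. Thus (\ref{par}) says that the tensor $\rho_E(\xi)=R_E(\xi^\sharp,\ )$ is parallel.

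Let $2\le N\le\infty$. A \emph{quantisation of $(\omega,\nabla)$ modulo $\lambda^N$} consists of an associative unital product $\bullet$ on $A_\lambda=C^\infty(M)[[\lambda]]/(\lambda^N)$, a bimodule structure on $\Omega^1_\lambda=\Omega^1(M)[[\lambda]]/(\lambda^N)$, and a derivation $\extd_\lambda:A_\lambda\to\Omega^1_\lambda$. These are to be classical modulo $\lambda$, with
\[ [a,b]=\lambda\{a,b\}+O(\lambda^2),\qquad [a,\xi]=\lambda\nabla_{X_a}\xi+O(\lambda^2).\]
A \emph{quantisation of the exterior algebra} is a deformation of the DGA $\Omega(M)$ with this form in degrees $0$ and $1$. `To all orders' means $N=\infty$.

A \emph{quantisation of $(E,\nabla_E)$} is a bimodule $E_\lambda$ deforming the sections of $E$, with $[a,e]=\lambda\nabla_{E,X_a}e+O(\lambda^2)$, together with a bimodule connection $D$ deforming $\nabla_E$. This means that $D:E_\lambda\to\Omega^1_\lambda\tens E_\lambda$ obeys
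\[ D(a\bullet e)=\extd_\lambda a\tens e+a\bullet De,\qquad D(e\bullet a)=(De)\bullet a+\sigma(e\tens\extd_\lambda a)\]
for a bimodule map $\sigma:E_\lambda\tens\Omega^1_\lambda\to\Omega^1_\lambda\tens E_\lambda$. Tensor products of bimodules are over $A_\lambda$ and carry the connection $D\tens\id+(\sigma\tens\id)(\id\tens D)$. Subtracting the two Leibniz rules gives
\begin{equation}\label{sigma}
\sigma(e\tens\extd_\lambda a)=\extd_\lambda a\tens e+[a,De]-D[a,e].
\end{equation}
All operations are series of differential operators, so we may work with sheaves on $M$. This does not affect tensor products, as the modules of global sections are finitely generated projective.

\subsection{Kontsevich's formulae}

Let $U_n$ be the components of the formality morphism of \cite{K}. For a Poisson bivector $\omega$ on an open subset of an affine space, a vector field or function $v$, and vector fields $Z,Z'$, put
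\begin{gather*}
a\bullet b=ab+\sum_{n\ge1}\frac{\lambda^n}{n!}U_n(\omega,\dots,\omega)(a,b),\qquad
\hat v=\sum_{n\ge0}\frac{\lambda^n}{n!}U_{n+1}(v,\omega,\dots,\omega),\\
F(Z,Z')=\pm\sum_{n\ge0}\frac{\lambda^n}{n!}U_{n+2}(Z,Z',\omega,\dots,\omega).
\end{gather*}
We normalise so that $a\bullet b=ab+\frac\lambda2\{a,b\}+O(\lambda^2)$, and the sign of $F$ is fixed by (K3). We use the following facts from \cite{K}; see also \cite[\S3]{CFT}.
\begin{enumerate}
\item[(K1)] $U_n$ is a sum over graphs with constant weights. Each edge contracts an upper index of one argument with a partial derivative acting on another. In particular $U_n$ is equivariant under affine transformations.
\item[(K2)] For $n\ge2$, $U_n$ vanishes if one argument is a linear vector field. By translation invariance the same holds for affine vector fields.
\item[(K3)] The product $\bullet$ is associative with unit $1$. If $Z,Z'$ are Poisson vector fields and $f$ is a function, then $\hat Z$ is a derivation and
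\[ [\hat Z,\hat Z']=\widehat{[Z,Z']}+\ad\, F(Z,Z'),\qquad \ad\,\hat f=\lambda\widehat{X_f}.\]
\end{enumerate}
We also need two consequences of the definition of the weights as integrals of angle forms over configurations in the upper half plane.
\begin{enumerate}
\item[(K4)] $\hat f=f$ for an affine function $f$, and $\hat Z=Z+O(\lambda^2)$ for any vector field $Z$.
\end{enumerate}
For the first, a contributing graph with $n\ge1$ bivectors has $2n$ edges, at most one of which ends on $f$. At least $2n-1$ angle forms are therefore pulled back from the configuration space of the bivector vertices. This has dimension $2n-2$, so the weight is zero. For the second, the graphs of $U_2(Z,\omega)$ have three edges. Reflection of the half plane negates each angle form and preserves the orientation of the configuration space of two interior points and one boundary point, so these weights are zero. The formality theorem holds with the same weights for formal power series on graded vector spaces \cite[Appendix]{CF}.

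\section{Quantisation of bundles}

In coordinates, (\ref{compat}) reads $\omega^{ij}{}_{,m}+\omega^{kj}\Gamma^i_{km}+\omega^{ik}\Gamma^j_{km}=0$. This says that $\omega$ is covariantly constant for the connection obtained by transposing the lower indices of $\Gamma$. Hence $\omega$ has constant rank. Until Theorem~\ref{functor} we assume that $\omega$ is Poisson and that $\nabla$ obeys (\ref{flat}).

\subsection{The affine structure of the leaves}

Let $\CC$ be the sheaf of Casimir functions and $\CC_\lambda=\CC[[\lambda]]$. If $(E,\nabla_E)$ obeys (\ref{flat}), it is flat along the symplectic leaves. Its parallel sections then form a locally free $\CC$-module $E^0$, whose local bases are frames of $E$. The following is essentially contained in \cite{Haw2,BS}.

\begin{lemma}\label{affine}
\begin{enumerate}
\item If $c$ is a Casimir then $\extd c$ is parallel. Parallel vector fields are Poisson.
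\item There is an atlas $(x^i,t^\mu)$, with the $t^\mu$ labelling the leaves, such that the fields $\xi^\sharp$ for parallel $\xi$ are the $\CC$-linear combinations of the $\del/\del x^i$. Its transition maps are affine in $x$.
\item $X_f$ is parallel if and only if $f$ is affine in $x$.
\end{enumerate}
\end{lemma}
\begin{proof}
Putting $b=c$ in (\ref{compat}) gives $\nabla_{X_a}\extd c=0$. Pairing (\ref{compat}) with a parallel $Z$ gives $Z\{a,b\}=\{a,Zb\}-\{b,Za\}$. This proves (1). Next,
\begin{equation}\label{koszul}
[\xi^\sharp,\eta^\sharp]=(\nabla_{\xi^\sharp}\eta-\nabla_{\eta^\sharp}\xi)^\sharp,
\end{equation}
because this holds for exact forms and both sides obey the same Leibniz rule. So the $\xi^\sharp$ for parallel $\xi$ commute. They span the tangent spaces of the leaves, and flowing from a transversal along a basis of them gives the charts in (2). Finally, $X_f$ is parallel if and only if $\langle X_f,\xi\rangle=-\xi^\sharp(f)$ is a Casimir for all parallel $\xi$, which is (3).
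\end{proof}

From now on `affine' and `polynomial' refer to the dependence on $x$ in these charts, with coefficients in $\CC$ or $\CC_\lambda$. A tensor is called affine if its coefficients in parallel frames are affine.

\subsection{The algebra, the bimodules and the differential}

\begin{lemma}\label{star}
Kontsevich's products in the charts of Lemma~\ref{affine} define a global algebra $A_\lambda$. Casimirs multiply classically and the centre is $\CC_\lambda$. For a Poisson vector field $Z$, the derivation $\hat Z$ is independent of the chart, is $\CC$-linear in $Z$, and agrees with $Z$ on Casimirs. For affine $f$ we have $\ad\, f=\lambda\widehat{X_f}$.
\end{lemma}
\begin{proof}
The bivector $\omega$ has only $x$-components, so the product involves only $x$-derivatives and the $t^\mu$ are parameters. Chart independence follows from (K1), and $c\bullet a=a\bullet c=ca$ for $c\in\CC$. The leading term of a central element is a Casimir, so the centre is $\CC_\lambda$ by induction.

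A Poisson vector field preserves $\CC$, so $Z=Z^\mu(t)\,\del/\del t^\mu+v$ with $v$ tangent to the leaves. Functions of $t$ multiplying $Z$ are never differentiated in $\hat Z$, which gives $\CC$-linearity. By (K2), $\hat Z-Z=\hat v-v$, and this is computed leaf by leaf. A change of chart alters $v$ by a vector field affine in $x$, which does not alter $\hat v-v$. Also $(\hat Z-Z)c=c\,\hat Z(1)=0$. The last claim follows from (K3) and (K4) on each leaf.
\end{proof}

For $(E,\nabla_E)$ obeying (\ref{flat}) we define, as a sheaf,
\[ Q_\lambda(E)=A_\lambda\tens_\CC E^0 ,\]
with the elements of $E^0$ central. We identify this with the sections of $E[[\lambda]]$ by $a\tens s\mapsto as$. Since $(E\tens F)^0=E^0\tens_\CC F^0$, there are bimodule isomorphisms
\[ q:Q_\lambda(E)\tens Q_\lambda(F)\to Q_\lambda(E\tens F),\qquad as\tens bs'\mapsto (a\bullet b)\,s\tens s'\]
for parallel $s,s'$, and they are associative. We put
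\begin{equation}\label{d}
\Omega^1_\lambda=Q_\lambda(T^*M),\qquad \extd_\lambda a=\sum_\alpha\hat Z_\alpha(a)\,e^\alpha,
\end{equation}
where $Z_\alpha$ and $e^\alpha$ are dual parallel frames. By Lemmas~\ref{affine} and~\ref{star}, $\extd_\lambda$ is a derivation, is independent of the frame, and agrees with $\extd$ on Casimirs. Its image generates $\Omega^1_\lambda$, since finitely many differentials do so modulo $\lambda$.

\subsection{Bimodule connections and the functor}

We can describe all bimodule connections on these bimodules.

\begin{proposition}\label{bimod}
Let $D$ be a left connection on $Q_\lambda(E)$, written in a parallel frame as $Ds^p=\sum_r\Gamma_{pr}\tens s^r$. Then $D$ is a bimodule connection if and only if the 1-forms $\Gamma_{pr}$ are affine. In this case, for parallel $\xi$,
\begin{equation}\label{sigmaD}
\sigma(s^p\tens\xi)=\xi\tens s^p+\lambda\sum_r(\nabla_{\xi^\sharp}\Gamma_{pr})\tens s^r .
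\end{equation}
\end{proposition}
\begin{proof}
By (\ref{sigma}) we need a bimodule map with
\[\sigma(s^p\tens\extd_\lambda a)=\extd_\lambda a\tens s^p+\sum_r[a,\Gamma_{pr}]\tens s^r.\]
If $f$ is affine then $X_f=-\sum_\beta e^{\beta\sharp}(f)Z_\beta$ with Casimir coefficients, so Lemma~\ref{star} gives
\[ [a,f]=\lambda\sum_\beta\hat Z_\beta(a)\,e^{\beta\sharp}(f).\]
Hence (\ref{sigmaD}) has the required property. It defines a bimodule map because its matrix in central bases is central.

Conversely, the matrix of a bimodule map $\sigma$ in these bases has entries in $\CC_\lambda$. So for each coefficient $f$ of $\Gamma_{pr}$, the derivation $\ad\, f$ is a $\CC_\lambda$-combination of the $\hat Z_\beta$. The leading term $f_0$ of $f$ then has $X_{f_0}$ parallel, and is affine. Now repeat the argument with $(f-f_0)/\lambda$.
\end{proof}

Let $\CD_0$ be the category of bundles with connection and connection-preserving maps, and let $\CD_0^\omega$ be the full subcategory defined by (\ref{flat})--(\ref{par}).

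\begin{theorem}\label{functor}
Let $\omega$ be a bivector and $\nabla$ a connection obeying (\ref{compat}).
\begin{enumerate}
\item The following are equivalent: $(\omega,\nabla)$ has a quantisation modulo $\lambda^3$; it has one to all orders; $\omega$ is Poisson and $\nabla$ obeys (\ref{flat}).
\item In this case $(Q_\lambda,q)$ is a monoidal functor from $\CD_0^\omega$ to $A_\lambda$-bimodules with bimodule connection, where
\begin{equation}\label{DE}
D_E(as)=\extd_\lambda a\tens s+a\bullet q^{-1}(\nabla_Es),\qquad s\in E^0 .
\end{equation}
Modulo $\lambda^2$ it is the restriction of the functor $Q$ of \cite[Thm.~3.5]{BM}.
\item If an object of $\CD_0$ has a quantisation modulo $\lambda^3$, over any quantisation of $(\omega,\nabla)$, then it lies in $\CD_0^\omega$.
\end{enumerate}
\end{theorem}
\begin{proof}
In any algebra or bimodule, $[a,[b,e]]-[b,[a,e]]=[[a,b],e]$. At order $\lambda^2$ this gives the Jacobi identity for $\omega$ and gives (\ref{flat}) for any quantised bundle. Together with (\ref{d}) this proves (1).

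For (2), formula (\ref{DE}) is well defined because $\extd_\lambda=\extd$ on Casimirs. Let $s,Z$ be parallel. As $Z$ is Poisson, $[\xi^\sharp,Z]$ is tangent to the leaves, so $R_E(\xi^\sharp,Z)s=\nabla_{E,\xi^\sharp}\nabla_{E,Z}s$. In other words
\begin{equation}\label{rho}
\rho_E(\xi)s=\nabla_{\xi^\sharp}(\nabla_Es).
\end{equation}
Thus, given (\ref{flat}), condition (\ref{par}) says exactly that $\nabla_Es$ is affine for every parallel $s$. It follows that $\CD_0^\omega$ is closed under tensor products, and that $D_E$ is a bimodule connection by Proposition~\ref{bimod}.

A morphism $E\to F$ restricts to $E^0\to F^0$. It therefore induces a bimodule map, which intertwines (\ref{DE}) and is compatible with $q$. For $s'\in F^0$, the form $\nabla_Fs'$ involves only the $\extd t^\mu$. These are parallel and killed by $\sharp$, so $\sigma(s\tens\extd t^\mu)=\extd t^\mu\tens s$. The tensor product connection therefore takes its classical value on $s\tens s'$, which shows that $q$ intertwines the connections.

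For parallel $s,s'$ and $e=bs$, $f=b's'$, our definitions give, modulo $\lambda^2$,
\[ a\bullet e=ae+\tfrac\lambda2\nabla_{X_a}e,\quad e\bullet a=ae-\tfrac\lambda2\nabla_{X_a}e,\quad q(e\tens f)=e\tens f+\tfrac\lambda2\omega^{ij}\nabla_ie\tens\nabla_jf ,\]
and $\extd_\lambda=\extd$ by (K4). These are the formulae of \cite{BM}. The connection there is $q^{-1}\nabla_E-\frac\lambda2\omega^{ij}\extd x^k\tens(R_E)_{kj}\nabla_{Ei}$. Its last term kills parallel sections, so it agrees with (\ref{DE}).

For (3), we already have (\ref{flat}). Regard parallel sections $s$ of $E$ and $\xi$ of $T^*M$ as elements of the given bimodules. They commute with functions modulo $\lambda^2$, so (\ref{sigma}) and (\ref{rho}) give
\[\sigma(s\tens\xi)=\xi\tens s+\lambda\rho_E(\xi)s+O(\lambda^2).\]
Now $[a,s\tens\xi]=[a,s]\tens\xi+s\tens[a,\xi]$ has order $\lambda^2$. Modulo $\lambda^3$, the map $\sigma$ therefore acts on it as the classical flip and sends it to $[a,\xi\tens s]$. As $\sigma$ is a bimodule map, $\sigma(s\tens\xi)-\xi\tens s$ is central modulo $\lambda^3$. So $\rho_E(\xi)s$ is parallel, which is (\ref{par}).
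\end{proof}

On a symplectic manifold $\CD_0^\omega$ consists of the flat bundles. Curved connections on their quantisations, such as the Levi-Civita connection below, are then supplied by Proposition~\ref{bimod}.

\section{Quantisation of the exterior algebra}

We recall some facts from \cite[\S2]{Haw2}, which also hold for preconnections. The brackets $\{a,b\}$ and $\{a,\xi\}=\nabla_{X_a}\xi$ extend uniquely to a graded antisymmetric biderivation of $\Omega(M)$, of degree zero, for which $\extd$ is a derivation. It obeys the graded Jacobi identity if and only if $\omega$ is Poisson, $\nabla$ is flat along Hamiltonian vector fields, and the \emph{metacurvature}
\[ \{a,\{\xi,\eta\}\}-\{\{a,\xi\},\eta\}-\{\xi,\{a,\eta\}\},\qquad \xi,\eta\in\Omega^1(M),\]
vanishes. Given the first two conditions, this expression is a tensor. We call $(\omega,\nabla)$ \emph{metaflat} if all three hold. In a quantisation of the exterior algebra the graded commutator is $\lambda\{\ ,\ \}+O(\lambda^2)$, so a quantisation modulo $\lambda^3$ requires metaflatness.

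\subsection{Prolonging the first order calculus}

Suppose that $\nabla$ is a connection and that $(\omega,\nabla)$ is metaflat. For parallel $\eta$, applying $\extd$ to $\{a,\eta\}=0$ gives
\begin{equation}\label{br}
\{\xi,\eta\}=-\nabla_{\xi^\sharp}\extd\eta .
\end{equation}
So zero metacurvature says that $\extd\eta$ is affine for every parallel $\eta$. Equivalently, the brackets $[Z_\alpha,Z_\beta]$ of a parallel frame are affine. In this subsection repeated indices are summed.

\begin{lemma}\label{rel}
Locally there is a parallel frame such that, for all $a\in A_\lambda$,
\begin{equation}\label{quad}
\big(\hat Z_\alpha\hat Z_\beta-\hat Z_\beta\hat Z_\alpha-\lambda B_{\alpha\beta}^{\gamma\delta}\hat Z_\gamma\hat Z_\delta\big)(a)=\hat Z_\gamma(a)\bullet C^\gamma_{\alpha\beta},
\end{equation}
with $B_{\alpha\beta}^{\gamma\delta}\in\CC_\lambda$ and $C^\gamma_{\alpha\beta}$ affine.
\end{lemma}
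\begin{proof}
Take $Z_i=X_{x^i}$, together with parallel $Z_\mu$ such that $Z_\mu(t^\nu)=\delta^\nu_\mu$. Each $[Z_\alpha,Z_\beta]$ is Poisson and tangent to the leaves, so locally it equals
\[X_{f_{\alpha\beta}}=(\del f_{\alpha\beta}/\del x^i)Z_i\]
for some function $f_{\alpha\beta}$. By metaflatness, $f_{\alpha\beta}$ is polynomial of degree at most two. We may take $f_{\alpha i}=Z_\alpha(x^i)$, so the $x$-components of $\omega$ and of the $Z_\alpha$ also have degree at most two.

By (K3), $[\hat Z_\alpha,\hat Z_\beta]=\lambda^{-1}\ad\, p_{\alpha\beta}$, where $p_{\alpha\beta}=\hat f_{\alpha\beta}+\lambda F(Z_\alpha,Z_\beta)$. The constant fields $\del/\del t^\mu$ do not contribute to $F$, by (K2). In a graph, each copy of $\omega$ contributes degree at most two and also two derivatives. Each vector field contributes degree at most two and one derivative. Hence $p_{\alpha\beta}$ has degree at most two, and so does $x^i\bullet x^j=x^ix^j+O(\lambda)$. It follows that $p_{\alpha\beta}$ is a $\CC_\lambda$-combination of $1$, the $x^i$ and the $x^i\bullet x^j$. Finally $\lambda^{-1}\ad\, x^i=\hat Z_i$ and
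\[ \lambda^{-1}[x^i\bullet x^j,a]=\lambda\hat Z_i\hat Z_j(a)+\hat Z_j(a)\bullet x^i+\hat Z_i(a)\bullet x^j.\qedhere\]
\end{proof}

Let $V=(T^*M)^0[[\lambda]]$, a locally free $\CC_\lambda$-module with basis $e^\alpha$, and let $z_\alpha$ be the dual basis. Put
\[ r_{\alpha\beta}=z_\alpha\tens z_\beta-z_\beta\tens z_\alpha-\lambda B^{\gamma\delta}_{\alpha\beta}z_\gamma\tens z_\delta,\qquad\alpha<\beta,\]
and let $K\subset V\tens V$ be the annihilator of these elements. It reduces modulo $\lambda$ to the symmetric tensors and is a complement to the antisymmetric ones. Let $\Lambda_\lambda=T(V)/\langle K\rangle$.

The \emph{maximal prolongation} of $(\Omega^1_\lambda,\extd_\lambda)$ is the quotient of the tensor algebra of $\Omega^1_\lambda$ by the relations $\sum_k\extd_\lambda a_k\tens\extd_\lambda b_k=0$ whenever $\sum_ka_k\bullet\extd_\lambda b_k=0$. It is always a DGA \cite[Ch.~1]{book}, but it could be too small to be a deformation of $\Omega(M)$.

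\begin{theorem}\label{dga}
Let $\nabla$ be a connection obeying (\ref{compat}). The exterior algebra has a quantisation to all orders if and only if it has one modulo $\lambda^3$, if and only if $(\omega,\nabla)$ is metaflat. In this case the maximal prolongation of (\ref{d}), formed locally, is such a quantisation. It equals $\Omega_\lambda=A_\lambda\tens_{\CC_\lambda}\Lambda_\lambda$ and reduces modulo $\lambda^2$ to the DGA of \cite[Thm.~4.6]{BM}. The forms $\extd_\lambda e^\alpha$ have affine coefficients in a basis of $\Lambda_\lambda^2$.
\end{theorem}
\begin{proof}
Assume metaflatness and work in a chart. We first identify the relations. If $\sum_ka_k\bullet\hat Z_\beta b_k=0$ for all $\beta$, then applying $\hat Z_\alpha$ gives
\[ \sum_k\extd_\lambda a_k\tens\extd_\lambda b_k=-\sum_k(a_k\bullet\hat Z_\alpha\hat Z_\beta b_k)\,e^\alpha\tens e^\beta .\]
By (\ref{quad}), the value of $r_{\alpha\beta}$ on this is $-\sum_k a_k\bullet\hat Z_\gamma b_k\bullet C^\gamma_{\alpha\beta}=0$. So every relation lies in $A_\lambda\tens K$. Conversely, let $y^i$ run through all the coordinates. Expanding $\extd_\lambda(y^iy^j)$ in the left basis $\extd_\lambda y^k$ gives a relation equal to $\extd y^i\tens\extd y^j+\extd y^j\tens\extd y^i$ modulo $\lambda$. These generate $A_\lambda\tens K$ modulo $\lambda$, hence generate it. Thus the maximal prolongation is $A_\lambda\tens\Lambda_\lambda$. In particular $K$ is independent of all choices and the local DGAs glue.

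Next we show that $S=T(V^*)/\langle r_{\alpha\beta}\rangle$ has the ordered monomials in the $z_\alpha$ as a basis. They span each $S_p$, because they do so modulo $\lambda$. Let $\mathcal F_p$ be the space of operators
\[a\mapsto\sum_I\hat Z_I(a)\bullet f_I,\qquad f_I\in A_\lambda,\]
where $\hat Z_I$ runs through the words of length at most $p$ in the $\hat Z_\alpha$. The Leibniz rule gives $\mathcal F_p\mathcal F_{p'}\subset\mathcal F_{p+p'}$. By (\ref{quad}), $z_\alpha\mapsto\hat Z_\alpha$ defines a $\CC_\lambda$-algebra map $S\to\bigoplus_p\mathcal F_p/\mathcal F_{p-1}$. By induction, every element of $\mathcal F_p$ can therefore be written using ordered words only. This expression is unique, since modulo $\lambda$ the ordered words are differential operators which are linearly independent over the functions. Hence the ordered monomials are independent in $S$.

Now take the degree $n$ part of the dual of the reduced bar complex of $S$,
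\[ 0\to S_n^*\to\bigoplus_{i+j=n,\ i,j\ge1}S_i^*\tens S_j^*\to\cdots\to(S_1^*)^{\tens n}=V^{\tens n}.\]
This is a complex of free $\CC_\lambda$-modules of finite rank. Since $S_2^*=K$, the cokernel of its last map is $\Lambda^n_\lambda$. Modulo $\lambda$ it is the complex of a symmetric algebra, with scalars extended to $\CC$. The symmetric algebra is Koszul, so this reduction is a direct sum of identity maps and a copy of the $n$th exterior power in the last place. The corresponding blocks of the differential remain invertible over $\CC_\lambda$, and can be cancelled one at a time by row and column operations. Hence $\Lambda^n_\lambda$ is free of the classical rank. The antisymmetric tensors map isomorphically onto it, which identifies $\Omega_\lambda$ with $\Omega(M)[[\lambda]]$.

The DGA of \cite{BM} prolongs the reduction of (\ref{d}) modulo $\lambda^2$. It therefore receives a DGA map from $\Omega_\lambda/(\lambda^2)$, which is the identity modulo $\lambda$ and so an isomorphism. Finally, the $r_{\alpha\beta}$ form a basis of the dual of $\Lambda^2_\lambda$. Evaluating them on $\extd_\lambda^2a=0$ and using (\ref{quad}) gives $r_{\alpha\beta}(\extd_\lambda e^\gamma)=-C^\gamma_{\alpha\beta}$, which is affine.
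\end{proof}

\subsection{Preconnections on an arbitrary Poisson manifold}

If $\nabla$ is only a preconnection, the rank of $\omega$ may vary and parallel frames need not exist. We then quantise jets of forms instead. The curvature which normally arises in this method turns out to be central.

\begin{theorem}\label{predga}
Let $\nabla$ be a preconnection obeying (\ref{compat}). The exterior algebra has a quantisation to all orders if and only if $(\omega,\nabla)$ is metaflat. It can then be chosen with undeformed $\extd$ and with product $\xi\wedge\eta+\frac\lambda2\{\xi,\eta\}+O(\lambda^2)$.
\end{theorem}
\begin{proof}
Assume metaflatness. The exponential map of an auxiliary connection gives formal coordinates $y^i$ at each point, defined up to linear transformations. It identifies the fibre of the bundle $J$ of infinite jets of forms with $\C[[y]]\tens\Lambda(\extd y)$, the formal functions on a graded vector space. The canonical flat connection on $J$ is locally $\mathsf D_0=\extd_M+L_B$. Here $B$ is a 1-form on $M$ with values in formal vector fields in $y$, and $L_B$ is the fibrewise Lie derivative. The horizontal sections of $\mathsf D_0$ are the jets of forms on $M$. Its higher cohomology vanishes, by the usual homotopy for its leading term $-\extd x^i\,\del/\del y^i$ \cite[App.~B]{CFT}.

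The bracket on $\Omega(M)$ induces a $\mathsf D_0$-invariant Poisson bivector $\Pi$ of degree zero on the fibres. Apply the graded version of Section~2.2 to $\Pi$. This gives a fibrewise product on $J[[\lambda]]$ and a globally defined connection by derivations,
\[ \mathsf D=\extd_M+\widehat{L_B}=\mathsf D_0+O(\lambda^2),\qquad \mathsf D^2=\ad\,\Phi,\]
where $\Phi(X,Y)=F(L_{B(X)},L_{B(Y)})$. This is \cite[Lemma~4.1, Prop.~4.2]{CFT}, whose proofs use only (K1), (K2) and the $L_\infty$ identities, and so apply in the graded case.

The fibrewise exterior derivative $\delta=\extd y^i\,\del/\del y^i$ is a \emph{linear} vector field on the graded fibre. It preserves $\Pi$ and commutes with $L_B$. By the equivariance in (K1), $\delta$ is a derivation of the fibrewise product, commutes with $\mathsf D$, and kills $\Phi$. But $\Phi(X,Y)$ has degree zero, so it is a power series in $y$ alone, and $\delta\Phi(X,Y)=0$ makes it constant in $y$. Thus $\Phi$ is central and $\mathsf D^2=0$.

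The horizontal sections of $\mathsf D$ therefore form a DGA with differential $\delta$. Since $\mathsf D_0$ has no first cohomology, its homotopy lifts each jet recursively to a horizontal section of $\mathsf D$, without changing it modulo $\lambda^2$. This identifies our DGA with $\Omega(M)[[\lambda]]$. The product is as stated, and the differential is $\extd_\lambda=\extd+O(\lambda^2)$ with $\extd_\lambda1=0$.

It remains to straighten $\extd_\lambda$. We claim that the differential operators on $\Omega(M)$ which kill $1$ form an acyclic complex under $[\extd,\ ]$. Filter them by their order as operators on a graded commutative algebra. In a chart, the quotient of order $k\ge1$ is the tensor product of the complex of forms with the $k$th graded symmetric power of the contractible complex spanned by the $\iota_{\del_i}$ and $L_{\del_i}$. It has a contracting homotopy which is linear over forms. Patching these with a partition of unity shows that $1+n$ is null-homotopic for some nilpotent $n$, and the claim follows. If now $\extd_\lambda=\extd+\lambda^k\epsilon+\cdots$ with $k\ge2$, then $[\extd,\epsilon]=0$, so $\epsilon=[\extd,h]$ with $h(1)=0$. Conjugation by $1+\lambda^kh$ removes $\epsilon$, and we iterate.
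\end{proof}

\section{Quantisation of Riemannian geometry}

Let $\nabla$ again be a connection with $(\omega,\nabla)$ metaflat, and use the DGA of Theorem~\ref{dga}. Let $g$ be a metric of any signature with $\nabla g=0$. A \emph{quantum metric} is a central element $g_\lambda\in\Omega^1_\lambda\tens\Omega^1_\lambda$ which reduces to $g$ and is killed by $\wedge$. A bimodule connection $D$ on $\Omega^1_\lambda$ is \emph{quantum Levi-Civita} if it is torsion free, $\wedge D=\extd_\lambda$, and if $Dg_\lambda=0$.

There is a unique element $g_\lambda=\sum g_{ab}e^a\tens e^b$ of $K$ whose symmetric part is $g$. It is a quantum metric, and it is invertible because its matrix is central and invertible. Modulo $\lambda^2$ it is the metric $g_1$ of \cite[Prop.~5.2]{BM}, which is the antisymmetric correction of $q^{-1}(g)$ killed by the wedge product.

For affine 1-forms put $\gamma\circ\gamma'=\nabla_{\gamma'^\sharp}\gamma$. The map $\gamma'\mapsto\gamma\circ\gamma'$ is a parallel endomorphism of $T^*M$, so $\circ$ is an associative product on affine 1-forms. Let $De^a=\sum_b\Gamma_{ab}\tens e^b$ be a bimodule connection. By (\ref{sigmaD}), $Dg_\lambda=\sum N_{cd}\tens e^c\tens e^d$ with
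\begin{equation}\label{N}
N_{cd}=\extd g_{cd}+\sum_a(g_{ad}\Gamma_{ac}+g_{ca}\Gamma_{ad})+\lambda\sum_{a,b}g_{ab}\,\Gamma_{ac}\circ\Gamma_{bd}.
\end{equation}
The symmetric and antisymmetric parts of $Dg_\lambda$ refer to the indices $c,d$. They do not depend on the parallel frame.

\begin{theorem}\label{levi}
To all orders in $\lambda$, there is a unique torsion free bimodule connection $D$ on $\Omega^1_\lambda$ for which the symmetric part of $Dg_\lambda$ vanishes. Modulo $\lambda^2$ it is the connection of \cite[Thm.~5.7]{BM}. A quantum Levi-Civita connection for $g_\lambda$ exists if and only if the antisymmetric part of (\ref{N}) vanishes for $D$, and it then equals $D$.
\end{theorem}
\begin{proof}
By Proposition~\ref{bimod}, we must solve
\[ \sum_b\Gamma_{ab}\wedge e^b=\extd_\lambda e^a,\qquad N_{cd}+N_{dc}=0\]
for affine $\Gamma_{ab}$. Every term in these equations is then affine, by Theorem~\ref{dga} and (\ref{N}). They have the form $L(\Gamma)=f+\lambda P(\Gamma)$, where $f$ is affine, $P$ preserves affine tensors, and $L$ is the classical linear map inverted by Koszul's formula. The matrix of $L$ has Casimir entries, so $L^{-1}$ also preserves affine tensors. Iteration gives a unique solution, and the local solutions glue by uniqueness. Modulo $\lambda^2$ the same equations characterise the connection in \cite{BM}. The last statement follows from uniqueness.
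\end{proof}

In an orthonormal parallel frame, complex if necessary, we have $g_{ab}=\delta_{ab}+\lambda P_{ab}+O(\lambda^2)$ with $P_{ab}$ antisymmetric. The antisymmetric part of (\ref{N}) at order $\lambda$ is
\begin{equation}\label{first}
\extd P_{cd}+\sum_s(P_{sd}\Gamma_{sc}+P_{cs}\Gamma_{sd})+\tfrac12\sum_s(\Gamma_{sc}\circ\Gamma_{sd}-\Gamma_{sd}\circ\Gamma_{sc}),
\end{equation}
where $\Gamma$ is the classical Levi-Civita connection. By \cite[Thm.~5.7]{BM}, its vanishing is equivalent to the Beggs--Majid condition \cite[(1.3)]{BM}.

\section{Full metric compatibility: surfaces and a six-dimensional model}

\subsection{Quantised surfaces}

The following includes the bicrossproduct model solved in \cite{BMgrav}.

\begin{proposition}
If $\dim M=2$, the connection of Theorem~\ref{levi} is quantum Levi-Civita.
\end{proposition}
\begin{proof}
If $\omega=0$ nothing is deformed. Otherwise $M$ is symplectic and the Casimirs are constant. In an orthonormal parallel frame, $g_{ab}=\delta_{ab}+p\,\epsilon_{ab}$ with $p$ constant. Adjoin a unit to the algebra of affine 1-forms under $\circ$ and put $U_{ab}=\delta_{ab}+\lambda\Gamma_{ab}$. Then (\ref{N}) reads
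\[\lambda N_{cd}=\sum_{a,b} g_{ab}\,U_{ac}\circ U_{bd}-g_{cd}.\]
For an affine 1-form $\gamma$, take $U_{ab}=\cos(\lambda\gamma)\delta_{ab}+\sin(\lambda\gamma)\epsilon_{ab}$, with powers formed using $\circ$. This is a rotation matrix with commuting entries. It preserves both $\delta$ and $\epsilon$, so $N=0$. Modulo $\lambda$, the torsion equations are $\gamma\wedge e^2=\extd e^1$ and $-\gamma\wedge e^1=\extd e^2$. This is an invertible linear system for $\gamma$ with constant coefficients, so the full torsion equations have an affine solution by iteration. The resulting connection is that of Theorem~\ref{levi}, by uniqueness.
\end{proof}

\subsection{A model with a higher obstruction}

In this subsection there is no summation convention. On $\R^6$ take real coordinates $x_1,x_6$ and complex coordinates $x_2=\overline{x_3}$, $x_4=\overline{x_5}$. Let $M$ be the convex set $x_1,x_6>0$. With $\zeta=e^{i\pi/3}$ and $\vartheta_a=x_a\del_a$, put
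\begin{gather*}
w=(\sqrt2,i,-i,0,0,0),\qquad w'=(0,0,0,\zeta,\bar\zeta,1),\\
W=\sum_a w_a\vartheta_a,\qquad W'=\sum_a w'_a\vartheta_a,\\
\omega=W\wedge W'+i\,\del_2\wedge\del_3+i\,x_6\,\del_4\wedge\del_5 .
\end{gather*}
The last two terms form a Poisson structure. It is preserved by the commuting fields $W,W'$, since $w_2+w_3=0$ and $w'_4+w'_5=w'_6$. So $\omega$ is a real Poisson structure. It is symplectic, its Pfaffian being a nonzero multiple of $x_1x_6^2$. Its quadratic part $\varphi=W\wedge W'$ has components $c_{ab}x_ax_b$, where $c_{ab}=w_aw'_b-w'_aw_b$. Note that
\[ \sum_a w_a^2=\sum_a w_a'^2=0,\qquad c^2=0,\qquad \sum_a w_a^4=6 .\]
We call $\{1,2,3\}$ and $\{4,5,6\}$ the two \emph{blocks}. Then $c_{ab}\ne0$ exactly when $a,b$ lie in different blocks.

Let $e^a$ be the coframe dual to $Z_a=X_{x_a}$. Define $\nabla$ by $\nabla e^a=0$, and put $g=\sum_ae^a\tens e^a$, a real metric of signature $(4,2)$. Condition (\ref{compat}) holds because the $Z_a$ are Poisson. Writing $\omega_{ab}=\{x_a,x_b\}$, we have
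\[ e^{a\sharp}=-\del_a,\qquad \extd e^k=-\tfrac12\sum_{a,b}(\del_k\omega_{ab})\,e^a\wedge e^b .\]
So the $x_a$ are affine coordinates, $(\omega,\nabla)$ is metaflat, and $\nabla g=0$.

\begin{theorem}\label{counter}
This model is metaflat and satisfies the Beggs--Majid condition, so it has a quantum Levi-Civita connection modulo $\lambda^2$. However, no quantisation of its exterior algebra to all orders has a quantum metric reducing to $g$ which admits a quantum Levi-Civita connection over $\C[[\lambda]]$.
\end{theorem}

For a bivector $\psi$ define vector fields
\[ G_{ab}(\psi)=\tfrac12\sum_k(\del_k\psi_{ab}-\del_a\psi_{bk}-\del_b\psi_{ka})\,\del_k .\]
Koszul's formula for $g$ reads $\Gamma_{ab}^\sharp=G_{ab}(\omega)$, and
\begin{equation}\label{G}
G_{ab}(\varphi)=c_{ab}(x_b\del_a+x_a\del_b).
\end{equation}

\begin{proof}[Proof of the first statement]
By (\ref{br}), $\{e^a,e^a\}=0$, since each $\omega_{bc}$ has degree at most one in $x_a$. So $P=0$ in (\ref{first}). By (\ref{koszul}) it remains to show that $\sum_s[G_{as},G_{bs}]=0$ for $G=G(\omega)$ and $a\ne b$.

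Between the blocks, $G_{ab}$ is given by (\ref{G}). In the first block it vanishes. In the second, $G_{45},G_{56},G_{64}$ are constant multiples of $\del_6,\del_4,\del_5$ respectively. If $a,b$ are in the same block, the sum is $\sum_sc_{as}c_{bs}(x_a\del_b-x_b\del_a)$, which is zero as $c^2=0$. If $a$ is in the first block and $b$ in the second, only $s\neq b$ in the second block can contribute. Then $G_{bs}$ is a constant field along a variable absent from $G_{as}$, so the bracket is zero.
\end{proof}

For the second statement, suppose that we are given any such quantisation, quantum metric $g_\lambda$ and connection $D$. We will show that the algebra contains coordinates commuting up to factors $e^{t_{ab}}$ and lower order terms. Associativity imposes linear equations on the $t_{ab}$, while $D$ imposes quadratic equations on the $\tanh t_{ab}$, and the two are inconsistent.

\begin{lemma}\label{diag}
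The $e^a$ lift to a central basis of $\Omega^1_\lambda$ with the following properties. If $V$ is its $\C[[\lambda]]$-span, the kernel $K$ of $\wedge$ on $V\tens V$ is spanned by the elements
\[ e^a\tens e^a,\qquad q_{ab}\,e^a\tens e^b+e^b\tens e^a\quad(a\ne b),\]
where $q_{ab}=e^{t_{ab}}$ and $t=\lambda c+O(\lambda^2)$ is antisymmetric. Moreover
\begin{equation}\label{res}
t_{a4}+t_{a5}=t_{a6},\qquad a=1,2,3,6 .
\end{equation}
\end{lemma}
\begin{proof}
\emph{Central basis.} Every Poisson vector field on $M$ is Hamiltonian. By induction on the order, every derivation of $A_\lambda$ is therefore of the form $\lambda^{-1}\ad\, f$. Also the centre of $A_\lambda$ is $\C[[\lambda]]$. Suppose that a lift $e$ of $e^a$ has $[f,e]=\lambda^k\epsilon(f)+O(\lambda^{k+1})$ with $k\ge2$. By the Leibniz and Jacobi identities, the components of $\epsilon$ in the parallel frame are Poisson vector fields. Hence $\epsilon(f)=\nabla_{X_f}\xi$ for some 1-form $\xi$, and $e-\lambda^{k-1}\xi$ is central to one more order. This gives a central basis $e^a$. The components of $\extd_\lambda$ in it are derivations, so
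\[\extd_\lambda f=\lambda^{-1}[\theta,f],\qquad\theta=\sum_a\mathsf x_ae^a,\]
for some $\mathsf x_a\in A_\lambda$ reducing to $x_a$. We now write products in $A_\lambda$ by juxtaposition.

\emph{Quadratic relations} (compare \cite{DM}). The $e^a\wedge e^b$ with $a<b$ are a central basis of the 2-forms, and a 2-form is central exactly when its coefficients are constant. The graded derivation $\extd'=\extd_\lambda-\lambda^{-1}[\theta,\ ]$ kills $A_\lambda$, so each $\extd'e^a$ is central. The identity $\extd_\lambda^2f=0$ says that $\theta^2+\lambda\sum_a\mathsf x_a\,\extd'e^a$ is central. The annihilator of $K$ has a unique basis of the form $z_a\tens z_b-z_b\tens z_a-\psi_{ab}$, $a<b$, with $\psi_{ab}$ a symmetric tensor. We regard $\psi$ as a quadratic bivector. Evaluating this basis on the central form above gives
\[ [\mathsf x_a,\mathsf x_b]=\psi_{ab}(\mathsf x)+f_{ab}(\mathsf x),\]
with $f_{ab}$ affine with constant coefficients. Comparing lowest orders, $\psi=\lambda\varphi+O(\lambda^2)$, and the coefficient of $\mathsf x_6$ in $f_{45}$ is $i\lambda+O(\lambda^2)$. The ordered monomials in the $\mathsf x_a$ are linearly independent, as they are so modulo $\lambda$. They therefore give a basis of the homogeneous algebra $S$ with relations $[z_a,z_b]=\psi_{ab}(z)$.

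\emph{Diagonalisation.} Rewrite the identity $\sum_{\rm cyclic}[z_a,\psi_{bc}(z)]=0$ of $S$ in ordered monomials. This gives equations $J(\psi)=0$, where $J$ is a power series whose lowest term is a nonzero multiple of the Schouten bracket $[\psi,\psi]$. It is equivariant under the torus rescaling the coordinates. Suppose that the part of $\psi$ of nonzero weight under this torus begins with $\lambda^k\psi'$, where $k\ge2$. The part of $J(\psi)$ of nonzero weight then gives $[\varphi,\psi']=0$ at order $\lambda^{k+1}$.

Write the component of $\psi'$ of weight $\nu\ne0$ as $x^\nu\beta$, with $\beta$ a constant combination of the $\vartheta_a\wedge\vartheta_b$. Then
\[ Y\wedge\beta=0,\qquad Y=(w\cdot\nu)W'-(w'\cdot\nu)W .\]
The integer vectors with sum zero orthogonal to $w$ and $w'$ are the multiples of $(0,1,1,-2,-2,2)$, whereas $\sum_a|\nu_a|\le4$. So $Y\ne0$, and $Y$ involves at least three of the $\vartheta_a$. If $\nu_a=\nu_b=-1$ for some $a\ne b$, then $\beta$ is a multiple of $\vartheta_a\wedge\vartheta_b$ and must vanish. Otherwise $x^\nu=x_l/x_b$ and $\beta$ is divisible by $\vartheta_b$, so $\beta$ is a multiple of $\vartheta_b\wedge Y$. Then $x^\nu\beta$ is a multiple of $[x_l\del_b,\varphi]$. Hence a constant change of basis $1+O(\lambda^{k-1})$ removes $\psi'$. Iterating, we make $\psi$ of weight zero. The relations become
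\[\mathsf x_a\mathsf x_b-q_{ab}\,\mathsf x_b\mathsf x_a=f_{ab}(\mathsf x)\]
with new affine $f_{ab}$ having the same terms of order $\lambda$. This gives $K$ as stated.

Finally let $a\ne4,5$. Moving $\mathsf x_a$ through $\mathsf x_4\mathsf x_5-q_{45}\mathsf x_5\mathsf x_4$ shows that $\mathsf x_af_{45}-q_{a4}q_{a5}f_{45}\mathsf x_a$ is a sum of terms of degree at most two, each with a factor $\mathsf x_4$ or $\mathsf x_5$. Since $\mathsf x_6$ occurs in $f_{45}$, the coefficient of $z_6z_a$ in $S$ gives $q_{a6}=q_{a4}q_{a5}$.
\end{proof}

The bimodule map $\sigma$ of $D$ preserves $V\tens V$. Write $\sigma(e^a\tens\xi)=\sum_bu_{ab}(\xi)\tens e^b$, with $u_{ab}\in\mathrm{End}(V)$ equal to $\delta_{ab}$ modulo $\lambda$. Apply $\wedge D=\extd_\lambda$ to $\xi f$, and apply $D$ to $g_\lambda f=fg_\lambda$. This gives
\begin{equation}\label{alg}
(\id+\sigma)(V\tens V)\subset K,\qquad \sum_{a,b}g_{ab}\,u_{ac}u_{bd}=g_{cd}.
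\end{equation}

\begin{lemma}\label{metricdiag}
After rescaling the basis, $g_\lambda=\sum_ae^a\tens e^a$, and $\sigma$ commutes with all sign changes $e^a\mapsto\pm e^a$.
\end{lemma}
\begin{proof}
First work in any basis which is orthonormal for the symmetric part of $g_\lambda$, and let $\psi$ describe $K$ in this basis. Since $g_\lambda\in K$, its antisymmetric part is a power series in $\psi$, with linear term $P_{ab}(\psi)=\frac14\sum_k\del_k^2\psi_{ab}$. The first equation of (\ref{alg}) and the symmetric part of the second have Koszul's system as their linearisation. They therefore determine $u$ uniquely as a power series in $\psi$. The linear term of $u_{ab}$ is the Jacobian matrix of $G_{ab}(\psi)$. Indeed this is antisymmetric in $a,b$, and the first equation at linear order follows from $G_{kb}(x_a)-G_{ka}(x_b)=\del_k\psi_{ab}$.

The antisymmetric part of the second equation is then $\CO(\psi)=0$ for a power series $\CO$. Identify matrices with linear vector fields, which reverses the sign of commutators. The lowest term of $\CO$ is the quadratic expression
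\[ \CO_2(\psi)_{cd}=\sum_s(P_{sd}G_{sc}+P_{cs}G_{sd})-\tfrac12\sum_s[G_{cs},G_{ds}].\]
All these power series are equivariant under sign changes.

Rescale the basis of Lemma~\ref{diag} so that $g_{aa}=1$. Suppose that the symmetric part of $g_\lambda$ is not diagonal, and that this first fails at order $\lambda^k$, $k\ge1$. The Gram--Schmidt process gives an orthonormal basis in which
\[ \psi=\psi_0+\lambda^{k+1}[v,\varphi]+O(\lambda^{k+2}),\qquad v=\sum_{a<b}v_{ab}\,x_a\del_b\ne0,\]
with $\psi_0$ invariant under sign changes. The non-invariant part of $\CO(\psi)$ at order $\lambda^{k+2}$ is the derivative of $\CO_2$ at $\varphi$ along $[v,\varphi]$. Different pairs $a<b$ belong to different characters of the sign group. To reach a contradiction it suffices to show, for each $a<b$, that the derivative along $\varphi'=-[x_a\del_b,\varphi]$ is nonzero.

Put $\kappa_m=c_{am}-c_{bm}$, so that $\varphi'=x_a\del_b\wedge\sum_m\kappa_m\vartheta_m$. Let $m,p$ denote indices other than $a,b$. The fields $G'=G(\varphi')$ are
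\begin{gather*}
G'_{ab}=-2c_{ab}\vartheta_a-\tfrac12\sum_p\kappa_p\vartheta_p,\qquad G'_{am}=\tfrac12\kappa_mx_m\del_b,\\
G'_{bm}=\kappa_m(\tfrac12x_m\del_a+x_a\del_m),\qquad G'_{mp}=0 .
\end{gather*}
With $G=G(\varphi)$, the derivative of $\sum_s[G_{as},G_{ms}]$ is the sum of
\begin{align*}
[G'_{ab},G_{mb}]&=\tfrac12\kappa_mc_{bm}(x_m\del_b-x_b\del_m),\\
[G_{ab},G'_{mb}]&=c_{ab}\kappa_m(\tfrac12x_m\del_b-x_b\del_m),\\
\sum_p[G'_{ap},G_{mp}]&=-\tfrac12c_{ab}(c_{am}+c_{bm})\,x_m\del_b,
\end{align*}
where the last line uses $c^2=0$. We have $P(\varphi)=0$, and $P(\varphi')$ is supported on the pair $a,b$. So the $P$ terms contribute only a multiple of $x_m\del_b+x_b\del_m$. In the derivative of $-2(\CO_2)_{am}$, the coefficient of $x_m\del_b$ minus that of $x_b\del_m$ is therefore
\[ (c_{am}-c_{bm})c_{bm}+c_{ab}(c_{am}-2c_{bm}).\]
If $a,b$ are in the same block, take $m$ in the other. The value is $(c_{am}-c_{bm})c_{bm}$, which is nonzero as the weights in each block are distinct and nonzero. If $a,b$ are in different blocks, take $m$ in the block of $b$. The value is $c_{ab}c_{am}\ne0$.

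Hence the symmetric part of $g_\lambda$ is $\sum_ae^a\tens e^a$. This already lies in $K$, so it equals $g_\lambda$. Now $\psi=\psi_0$, and $\sigma$ is invariant by equivariance of $u(\psi)$.
\end{proof}

\begin{lemma}\label{tanh}
The matrix $\tau_{ab}=\tanh t_{ab}$ has scalar square.
\end{lemma}
\begin{proof}
By Lemma~\ref{metricdiag} there are constants such that, for $a\ne b$,
\[ \sigma(e^a\tens e^b)=\gamma_{ab}\,e^b\tens e^a+\beta_{ab}\,e^a\tens e^b,\qquad \sigma(e^a\tens e^a)=\sum_s\alpha_{as}\,e^s\tens e^s .\]
Here $\gamma_{ab}=1+O(\lambda)$, and we set $\beta_{aa}=\alpha_{aa}$. The second equation of (\ref{alg}) is $\sum_su_{sa}u_{sb}=\delta_{ab}$. Applied to $e^b$, it gives $\alpha^T\beta=1$. For $a\ne b$, apply it and the equation $\sum_su_{sb}u_{sb}=1$ to $e^a$. Together with the first equation of (\ref{alg}) this gives
\[ \alpha_{ab}\gamma_{ab}+\beta_{ba}\gamma_{ba}=0,\qquad \alpha_{ab}\beta_{ab}+\gamma_{ba}^2=1,\qquad 1+\beta_{ab}=q_{ab}\gamma_{ab}.\]
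Eliminating $\alpha_{ab}$ gives $\gamma_{ab}\gamma_{ba}-\beta_{ab}\beta_{ba}=\gamma_{ab}/\gamma_{ba}$. The left side is symmetric in $a,b$, so $\gamma_{ab}=\gamma_{ba}$. Substituting for $\beta$ gives $(q_{ab}+q_{ab}^{-1})\gamma_{ab}=2$. Hence $\alpha_{ab}=\beta_{ab}=\tau_{ab}$.

Thus $\alpha=\beta=\Delta+\tau$ is an orthogonal matrix, with $\Delta$ diagonal and $\tau$ antisymmetric. Comparing $\alpha^T\alpha=1$ with $\alpha\alpha^T=1$ gives $[\Delta,\tau]=0$ and $\tau^2=\Delta^2-1$. As $\tau_{ab}\ne0$ whenever $a,b$ are in different blocks, $\Delta$ is scalar.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{counter}]
Write $\tau^2=\mu\,\id$, and put $n=(0,0,0,1,1,-1)^T$ and $y=\tau n$. Up to terms of degree five,
\[\tanh s+\tanh s'-\tanh(s+s')=ss'(s+s').\]
So (\ref{res}) and $\zeta\bar\zeta=\zeta+\bar\zeta=1$ give
\[ y_a=\lambda^3w_a^3+O(\lambda^4)\quad(a\le3),\qquad y_5=-y_4,\qquad y_6=0 .\]
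We have $\tau y=\mu n$, and the entries of $\tau$ within a block are $O(\lambda^2)$. The first row gives $(\tau_{14}-\tau_{15})y_4=O(\lambda^5)$, so $y_4=O(\lambda^4)$. The rows $m=4,5,6$ now give
\[ \mu\,n_m=-\lambda^4w'_m\sum_aw_a^4+O(\lambda^5)=-6\lambda^4w'_m+O(\lambda^5).\]
This is impossible, since $n_4=n_5$ and $w'_4\ne w'_5$.
\end{proof}

\end{document}
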